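# Compact Approximation is Weaker than Finite Rank Approximation in $\ell^p$, in $c_0$ and close to Hilbert Space

Claude

*Autonomous unpublished manuscript*

**Abstract**: Every Banach space which contains $\ell^p_n$ uniformly for some $p\ne2$, in particular $\ell^p$ and $c_0$, has a subspace with the metric compact approximation property and without the approximation property. A space of this kind can have all its $n$-dimensional subspaces within distance $O((\log^*n)^{1+\varepsilon})$ of Euclidean space, but not within $O(\log^*n)$. There is also a reflexive space without the approximation property on every subspace of which the two properties are equivalent.

*Mathematics Subject Classification: primary 46B28; secondary 46B07, 46B20*

&nbsp;

A Banach space has the *approximation property* (AP) when its identity operator is a limit of finite rank operators, uniformly on compact sets. Admitting compact operators gives the *compact approximation property* (CAP), and admitting compact contractions gives the *metric* CAP. An infinite-dimensional space is *near Hilbert* if it has type $p$ for all $p<2$ and cotype $q$ for all $q>2$. After the examples of Enflo [E] and Davie [D], Szankowski [S] proved that every infinite-dimensional space which is not near Hilbert has a subspace without the AP.

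Willis [W] showed that the metric CAP does not imply the AP. His reflexive examples are quotients of subspaces of $L^p$. Aznay and Chabbabi [A & C] recently adapted his method to obtain an example which, together with its dual, has cotype 2. Neither construction places the example inside a prescribed space. The closest result of that kind known to us is due to Bachelis [B]: if $X\cong X\oplus X$ has the bounded approximation property and has a subspace without the AP, then some subspace of $X$ carries a compact operator which is not a norm limit of finite rank operators.

Let $d_n(X)$ be the supremum of the Banach–Mazur distances to Euclidean space of the subspaces of $X$ of dimension at most $n$. Johnson and Szankowski [J & S] proved that $X$ has the AP if $d_n(X)$ grows slowly enough. The slowest growth we know of in earlier examples without the AP is a power of $\log n$, see [R]. Put $t_0=1$ and $t_{j+1}=2^{t_j}$, and let $\log^*n$ be the least $j$ with $n\le t_j$. We prove three results.

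* Szankowski's theorem holds, in its whole range, with a subspace which has the metric CAP (Proposition 3). This includes $c_0$ and $\ell^p$ for $1\le p<\infty$, $p\ne2$.
* It is false that every space without the AP has a subspace with the CAP and without the AP (Propositions 4 and 5). In our counterexample, all compact operators on all subspaces are norm limits of finite rank operators. This gives a reflexive and hereditary negative answer to [L & T, Problem 1.e.9], which was first answered in [A & C] by a space containing $\ell^1$.
* There is a space with the metric CAP, without the AP, and with $d_n=O((\log^*n)^a)$ exactly when $a>1$. Proposition 7 gives a finer version.

Scalars are real and subspaces are closed. Constants $C$ may change from line to line and may depend on the data fixed at the start of a construction, but not on running indices. A tensor $u=\sum\phi_i\otimes z_i$ in $Z^*\hat\otimes Z$ has projective norm $\|u\|$ and trace $\operatorname{tr}u=\sum\phi_i(z_i)$. We call it *null* if $\sum\phi_i(z)z_i=0$ for all $z\in Z$. By Grothendieck's criterion [L & T, Theorem 1.e.4], $Z$ fails the AP if and only if some null tensor has non-zero trace. If $u$ is null and $Q$ is a finite rank operator on $Z$, then
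$$\sum Q^*\phi_i\otimes z_i=0=\sum\phi_i\otimes Qz_i,\tag{1}$$
as one sees by taking $Q$ of rank one.

&nbsp;

For the first construction, let $W$ be a space with the AP and $Y$ a subspace without it. Let $1\le r<\infty$, and let $X$ be a Banach space such that, for some $\kappa$, every finite-dimensional subspace of $\ell^r(W)$ is $\kappa$-isomorphic to a subspace of $X$. We form a space of functions on which averaged shifts are compact, which is Willis's idea. We then cut this space into finite-dimensional blocks and place the blocks in $X$ by the following lemma. Write $I_s=\{2^s,\dots,2^{s+1}-1\}$ for $s\geq 0$.

**Lemma 1.** *Given finite-dimensional subspaces $G_1,G_2,\dots$ of $\ell^r(W)$, there are linear maps $\theta_j:G_j\to X$ such that*

*(i) $\big(\sum_{j\in I_s}\|g_j\|^r\big)^{1/r}\le\big\|\sum_{j\in I_s}\theta_jg_j\big\|\le\kappa\big(\sum_{j\in I_s}\|g_j\|^r\big)^{1/r}$ for all $s$ and all $g_j\in G_j$;*

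*(ii) the spaces $\theta_jG_j$ form a decomposition of their closed span, whose partial sum projections satisfy $\|P_m\|\le2$ and $\limsup\|P_m\|\le1$.*

**Proof.** Once $\theta_i$ is chosen for $i<j$, Mazur's argument gives a subspace $X_j\subseteq X$ such that $\|h\|\le(1+4^{-j})\|h+x\|$ for $h\in\sum_{i<j}\theta_iG_i$ and $x\in X_j$. Its codimension is at most a number $c_j$ which depends only on $j$ and the dimensions of the $G_i$.

Put $N_j=c_j\dim G_j+1$. For each $s$, embed $\big(\bigoplus_{j\in I_s}\ell^r_{N_j}(G_j)\big)_{\ell^r}$ in $X$ by a map $\Theta_s$ with $\|v\|\le\|\Theta_sv\|\le\kappa\|v\|$. For $j\in I_s$, the condition $\Theta_s(a\otimes G_j)\subseteq X_j$ imposes fewer than $N_j$ linear equations on $a\in\ell^r_{N_j}$. Choose a solution of norm one and put $\theta_jg=\Theta_s(a\otimes g)$. Then (i) holds, and $\|P_m\|\le\prod_{j>m}(1+4^{-j})$. ♠

Choose a null tensor $\sum\eta_i\otimes y_i$ of trace one on $Y$, with $\sum\|\eta_i\|<\infty$ and $\|y_i\|\to0$, and extend the $\eta_i$ to $W$. Choose finite rank operators $A_n$ on $W$ with $\sup_i\|A_ny_i-y_i\|\le8^{-n}$. Put $A_0=0$ and $\Delta_n=A_n-A_{n-1}$, so that $\|\Delta_ny_i\|\le C8^{-n}$. Let
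$$\Lambda=\Big(\bigoplus_{n\ge1}L^r\big((0,1),\Delta_nW\big)\Big)_{\ell^r}.$$
For $h\in L^r(0,1)$ and $y\in\operatorname{span}\{y_i\}$, let $[h,y]\in\Lambda$ have $n$th coordinate $2^{n(2-t)}h(t)\Delta_ny$. Let $Z_0$ be the closed span of these elements, and put $z_i=[1,y_i]$. By dominated convergence, $\|z_i\|\to0$. The contraction $J:\Lambda\to W$ given by
$$Jf=\sum_n\int_0^12^{-n(2-t)}f_n(t)\,dt$$
sends $[h,y]$ to $(\int h)y$, and so maps $Z_0$ into $Y$.

Define $(S_sf)_n(t)=2^{-ns}f_n(t-s)$, with value zero for $t\le s$. These operators form a strongly continuous semigroup of contractions on $\Lambda$. They leave $Z_0$ invariant because $S_s[h,y]=[h(\cdot-s),y]$. On the $n$th summand, the average $\varepsilon^{-1}\int_0^\varepsilon S_s\,ds$ is convolution by a function of $L^1$-norm at most $1/(\varepsilon n\ln2)$. Since $\Delta_nW$ is finite-dimensional, this convolution is compact, and hence the average is compact on $\Lambda$. The averages commute and tend strongly to the identity as $\varepsilon\to0$.

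Keeping finitely many coordinates and averaging over dyadic intervals gives finite rank contractions on $\Lambda$. They tend strongly to the identity and their ranges are isometric to subspaces of $\ell^r(W)$. We may therefore choose averages $T_j$ tending strongly to the identity, and then contractions $B_j$ of this last kind, so that with $T_0=0$ and $D_j=T_j-T_{j-1}$,
$$\|T_jT_i-T_i\|\le8^{-j}\ \ (i<j),\qquad\sup_i\|T_jz_i-z_i\|\le8^{-j},\qquad\|B_jD_j-D_j\|\le8^{-j}.\tag{2}$$

Apply Lemma 1 with $G_j=B_j\Lambda$. On $Z_1=\{f\in Z_0:\sum2^j\|D_jf\|<\infty\}$ define
$$\Phi f=\sum_j2^j\theta_jB_jD_jf,$$
and let $Z$ be the closure of $\Phi Z_1$ in $X$. For $f\in Z_1$,
$$\|f\|\le\sum\|D_jf\|\le\sum\|B_jD_jf\|+\tfrac17\|f\|\le4\|\Phi f\|+\tfrac17\|f\|.$$
Thus $\Phi^{-1}$ extends to a bounded operator $\Psi:Z\to Z_0$. By continuity, the $j$th component of any $x\in Z$ is
$$x_j=2^j\theta_jB_jD_j\Psi x.\tag{3}$$

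**Proposition 1.** *The subspace $Z$ of $X$ fails the AP.*

**Proof.** By (2), the $z_i$ lie in $Z_1$ and the $\Phi z_i$ are bounded. So $\sum_i\eta_iJ\Psi\otimes\Phi z_i$ belongs to $Z^*\hat\otimes Z$, and its trace is $\sum\eta_i(y_i)=1$.

Let $x\in Z$ and $y=J\Psi x\in Y$. The $n$th coordinate of $\sum\eta_i(y)z_i$ is $2^{n(2-t)}\Delta_n\sum\eta_i(y)y_i=0$. By (3), every component of $\sum\eta_i(y)\Phi z_i$ then vanishes. Hence the tensor is null. ♠

**Proposition 2.** *The space $Z$ has the metric CAP.*

**Proof.** From (2) and commutativity,
$$\|D_j(T_m-I)\|\le2\cdot8^{-m}\ \ (j<m),\qquad\|D_jT_m\|\le9\cdot8^{-j}\ \ (j>m+1).\tag{4}$$
So $T_mZ_0\subseteq Z_1$, and the series defining $\Phi T_m$ converges in operator norm. Therefore $U_m=\Phi T_m\Psi$ is a compact operator on $Z$.

Let $x\in Z$ have norm one and put $f=\Psi x$. By (3) and (4), $U_mx-P_mx$ is within $C4^{-m}$ of $a_m+b_m$, where
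$$a_m=2^m\theta_mB_m(T_m-I)D_mf,\qquad b_m=2^{m+1}\theta_{m+1}B_{m+1}T_mD_{m+1}f.$$
By (2) and (3), $2^j\|D_jf\|\le\|x_j\|+C4^{-j}$. Hence
$$\|a_m\|\le C(\|x_m\|+4^{-m}),\qquad \|b_m\|\le C(\|x_{m+1}\|+4^{-m}).$$
Sum over the $2^s-1$ values of $m$ for which $m$ and $m+1$ both lie in $I_s$. Lemma 1 gives
$$\Big\|\sum(U_mx-P_mx)\Big\|\le C\Big(\sum_{j\in I_s}\|x_j\|^r\Big)^{1/r}+C\le C.$$
Thus the average of these $U_m$ is within $C2^{-s}$ of the restriction to $Z$ of the average of the $P_m$. The averages of the $U_m$ therefore tend strongly to the identity and their norms tend to one. Normalising them finishes the proof. ♠

**Proposition 3.** *Every infinite-dimensional Banach space which is not near Hilbert has a subspace with the metric CAP and without the AP. In particular this is true of $c_0$, and of $\ell^p$ for $1\le p<\infty$, $p\ne2$.*

**Proof.** By the theorems of Maurey and Pisier [M & P] and Krivine [K], $\ell^p$ is finitely representable in the space for some $p\in[1,\infty]$ other than $2$. If $p=\infty$, the same is true of $\ell^4$, so we may assume $p<\infty$. By [D] and [S], $\ell^p$ has a subspace without the AP. Apply Propositions 1 and 2 with $W=\ell^p$ and $r=p$. ♠

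&nbsp;

Near Hilbert spaces remain to be considered. The construction above used many copies of $W$, and it is natural to ask whether one copy would do. We now build a space $W$ for which it does not. The same space shows how close to Hilbert space an example can be.

Let $(K_j)$ be a positive non-decreasing sequence with $\sum1/K_j<\infty$. Replacing $K_j$ by $\max(2,\min(K_j,(j+1)^2))$, assume that $2\le K_j\le(j+1)^2$. Let $c$ be a large absolute integer and put
$$k_j=t_{j+c},\qquad m_j=k_j^{20},\qquad\delta_j=k_j^{-5}.$$
Define $p_j\in(2,4]$ by $k_j^{1/2-1/p_j}=K_j$. Inequalities between these parameters which hold for all large $c$ are used without comment. When $j$ is fixed we omit it and write $L=m_{j+1}=2^{20k}$.

Let $H_j$ be Euclidean space of dimension $m_j$, with norm $|\cdot|$ and basis $(e_\nu)$. The average over $\alpha\in\{1,\dots,L\}$ is denoted by $\mathbb E_\alpha$.

**Lemma 2.** *There are $x_1,\dots,x_L\in H_j$, with all coordinates $\pm m^{-1/2}$, such that*

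*(a) $|\langle x_\alpha,x_\beta\rangle|\le\delta$ for $\alpha\ne\beta$;*

*(b) for each contraction $G$ on $H_j$ there is a set $A(G)$ of at most $m^3$ indices such that, for $\alpha,\beta\notin A(G)$,*
$$\big|\langle Gx_\alpha,x_\beta\rangle-1_{\{\alpha=\beta\}}\operatorname{tr}G/m\big|\le\delta;$$

*(c) $\big|\mathbb E_\alpha\prod_{\nu\in S}\sqrt m\,x_\alpha(\nu)\big|\le L^{-1/3}$ for each non-empty $S\subseteq\{1,\dots,m\}$.*

**Proof.** Choose the signs independently at random. By Hoeffding's inequality, (a) and (c) fail with probabilities at most $2L^2e^{-k^{10}/2}$ and $2^{m+1}e^{-L^{1/3}/2}$.

For a fixed $G$, call $(\alpha,\beta)$ bad if the quantity in (b) exceeds $\delta/2$. This has probability at most $2e^{-\gamma\delta^2m}=2e^{-\gamma k^{10}}$, with $\gamma>0$ absolute. For $\alpha\ne\beta$ this is Hoeffding's inequality, and for $\alpha=\beta$ it is the Hanson–Wright inequality [R & V]. Pairs with disjoint index sets are independent. So the probability that there are $m^3/2$ disjoint bad pairs is at most
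$$\big(2L^2e^{-\gamma k^{10}}\big)^{m^3/2}\le e^{-m^3/2}.$$

The contractions have a $\delta/4$-net of size at most $(9/\delta)^{m^2}\le e^{m^3/4}$. With positive probability, then, (a) and (c) hold and no member of the net has that many disjoint bad pairs. Given $G$, take a nearest member of the net, and let $A(G)$ consist of the indices in a maximal disjoint family of its bad pairs. ♠

Expanding the $q$th power and using (c) and Khintchine's inequality gives, for unit $y\in H_j$ and even $q$, the bound $\mathbb E_\alpha(\sqrt m\langle y,x_\alpha\rangle)^q\le q^{q/2}+m^{q/2}L^{-1/3}$. Hence
$$\big(\mathbb E_\alpha|\langle y,x_\alpha\rangle|^q\big)^{1/q}\le2\sqrt{q/m}\,|y|\qquad(q\text{ even},\ q\le\sqrt k).\tag{5}$$

For $\xi\in\mathbb R^L$ put $\rho(\xi)=K\max_{|A|=k}\|1_A\xi\|_p$. For any set $B$ of indices,
$$K\|\xi\|_\infty\le\rho(\xi)\le K|\xi|,\qquad\rho(\xi)\le K\|1_B\xi\|_p+\sqrt k\max_{\beta\notin B}|\xi_\beta|.\tag{6}$$
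Let $V_j=H_j\oplus H_{j+1}$. For $v=(v',v'')\in V_j$ define
$$\psi_\alpha(v)=\langle x_\alpha,v'\rangle+v''(\alpha),\qquad\psi(v)=(\psi_\alpha(v))_\alpha,\qquad\|v\|^2=|v|^2+\rho(\psi(v))^2.$$
The combination of an $\ell^p$-norm with a Euclidean one is modelled on Rosenthal's spaces [Ro].

If $|B|\le1/\delta$, then
$$|1_B\psi(v)|^2\le3|v|^2,\qquad K\|1_B\psi(v)\|_p\le2\|v\|.\tag{7}$$
The first inequality follows from (a), applied to the Gram matrix of the $\psi_\alpha$. For the second, the $k$ largest entries contribute at most $\rho(\psi(v))$. The others are each at most $\sqrt{3/k}\,|v|$, so their $\ell^p$-norm is at most $\sqrt3|v|/K$. The first inequality also gives $|v|\le\|v\|\le2K|v|$.

Put $W=(\bigoplus_{j\ge1}V_j)_{\ell^2}$. This is a reflexive space with the AP. We write $w=(w_l)$ and $|w|^2=\sum|w_l|^2$.

**Lemma 3.** *We have $d_n(V_j)\le C\min(n,k_j)^{1/2-1/p_j}$. In particular, $d_n(V_j)\le C$ for $n\le2^{\sqrt{k_{j-1}}}$, and $d_n(\ell^2(W))\le CK_{\log^*n}$ for $n\geq2$.*

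**Proof.** For $n\ge k$, use $|v|\le\|v\|\le2K|v|$. Let $E\subseteq V_j$ have dimension $n<k$, and let $B$ be the set of $\alpha$ for which $\psi_\alpha$ has norm greater than $k^{-1/2}$ on $(E,|\cdot|)$. By (7), a subset of $B$ with at most $1/\delta$ elements has fewer than $3nk$ elements. Hence $|B|\le3k^2\le1/\delta$.

By (6) and (7), the norm of $E$ is equivalent, with absolute constants, to $|v|+K\|1_B\psi(v)\|_p$. Lewis's theorem [L] says that an $n$-dimensional subspace of $\ell^p$ is within $n^{1/2-1/p}$ of Euclidean space, and the first claim follows.

If $n\le2^{\sqrt{k_{j-1}}}$, then $n^{1/2-1/p_j}\le K_j^{1/\sqrt{k_{j-1}}}\le2$. This applies whenever $j>\log^*n$. Finally, $d_n$ of an $\ell^2$-sum is the supremum of $d_n$ over the summands, since a subspace lies in the sum of its coordinate images. ♠

With $j$ fixed, define functionals on $W$ by $y^*(w)=\langle y,w_j'\rangle$ for $y\in H_j$, and $f_\alpha(w)=w_j''(\alpha)$. Then $\psi_\alpha=x_\alpha^*+f_\alpha$ has norm at most $1/K$ on $W$.

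For a subspace $Z$ of $W$ and an operator $\Gamma:H_j\to Z$, put $s_\Gamma=m^{-1}\sum_\nu e_\nu^*\otimes\Gamma e_\nu$. In $Z^*\hat\otimes Z$,
$$\big\|s_\Gamma-\mathbb E_\alpha\,\psi_\alpha\otimes\Gamma x_\alpha\big\|\le2mL^{-1/3}\|\Gamma\|.\tag{8}$$
Indeed, by (c), $\mathbb E_\alpha\,x_\alpha^*\otimes\Gamma x_\alpha$ is within $mL^{-1/3}\|\Gamma\|$ of $s_\Gamma$. The remaining term is $\sum_\nu(\mathbb E_\alpha x_\alpha(\nu)f_\alpha)\otimes\Gamma e_\nu$, which has norm at most $\sqrt{m/L}\,\|\Gamma\|$.

Let $Y=\{w\in W:w_l''=w_{l+1}'\text{ for all }l\}$.

**Proposition 4.** *The space $Y$ fails the AP. Consequently $\ell^2(W)$ has a subspace $Z$ with the metric CAP, without the AP, and with $d_n(Z)=O(K_{\log^*n})$.*

**Proof.** We use the telescoping traces of [E] and [D]. For $j\ge2$, let $\iota_j:H_j\to Y$ place a vector in the positions $w_{j-1}''$ and $w_j'$. Then $\|\iota_j\|\le3K_j$. The tensor $u_j=s_{\iota_j}$ has trace one, and the operator it defines has norm at most $3K_j/m_j$.

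Put $g_\alpha=\iota_jx_\alpha-\iota_{j+1}e_\alpha$. Its non-zero components are
$$(0,x_\alpha)\in V_{j-1},\qquad(x_\alpha,-e_\alpha)\in V_j,\qquad(-e_\alpha,0)\in V_{j+1}.$$
The functionals $\psi_\beta$ of these three spaces take values on them of modulus at most $m_j^{-1/2}$, $\delta_j$ and $m_{j+1}^{-1/2}$ respectively. By (6), each $\rho$-term is at most one, and so $\|g_\alpha\|\le3$.

On $Y$ we have $\mathbb E_\alpha f_\alpha\otimes\iota_{j+1}e_\alpha=u_{j+1}$. Expanding $x_\alpha$ in coordinates, as above, shows that $\mathbb E_\alpha x_\alpha^*\otimes\iota_{j+1}e_\alpha$ has norm at most $3K_{j+1}\sqrt{m/L}$. With (8), this gives
$$\|u_j-u_{j+1}\|\le\|\mathbb E_\alpha\psi_\alpha\otimes g_\alpha\|+9K_{j+1}mL^{-1/3}\le\frac3{K_j}+9K_{j+1}m_jm_{j+1}^{-1/3}.$$
The right side is summable, so $u_j$ converges to a null tensor of trace one. For the second assertion, apply Propositions 1 and 2 with $r=2$ and $X=\ell^2(W)$, and use Lemma 3. ♠

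We show next that $W$ itself has no such subspace. Fix any subspace $Z$ of $W$. Let $\mathcal S_j$ be the set of tensors $\sum_i\mu_iy_i^*\otimes z_i$ in $Z^*\hat\otimes Z$ such that
$$\mu_i\ge0,\quad\sum\mu_i\le1,\quad\|z_i\|\le1,\quad y_i\in H_j,\quad\sum\mu_i\langle y_i,x\rangle^2\le|x|^2/m\ \ (x\in H_j).$$
This set is convex and symmetric.

**Lemma 4.** *If $s\in\mathcal S_j$ has trace zero, then $\|s\|\le C/K_j$.*

**Proof.** We have $s=s_\Gamma$, where $\Gamma x=m\sum\mu_i\langle y_i,x\rangle z_i$. For $\chi\in W^*$ put $\sigma(\chi)^2=\sum\mu_i\chi(z_i)^2$. By the Cauchy–Schwarz inequality, $|\Gamma^*\chi|\le\sqrt m\,\sigma(\chi)$, and so $\|\Gamma\|\le\sqrt m$. By (5),
$$\big(\mathbb E_\alpha|\chi(\Gamma x_\alpha)|^q\big)^{1/q}\le2\sqrt q\,\sigma(\chi)\qquad(q\text{ even},\ q\le\sqrt k).\tag{9}$$
In view of (8), it is enough to prove that $\mathbb E_\alpha\|\Gamma x_\alpha\|^2\le C$. Applying (9) to the coordinate functionals gives $\mathbb E_\alpha|\Gamma x_\alpha|^2\le8$.

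Let $\psi_{l\beta}$ be the functionals belonging to $V_l$. Put $\xi_{l\beta}=\psi_{l\beta}(\Gamma x_\alpha)$ and $\sigma_{l\beta}=\sigma(\psi_{l\beta})$, and let $B_l=\{\beta:\sigma_{l\beta}^2>4\delta_l\}$. By (7), the sum of $\sigma_{l\beta}^2$ over any $1/\delta_l$ indices is at most $3$, so $|B_l|<1/\delta_l$. Using (9) with $q=4$, then Minkowski's inequality and (7),
$$K_l^2\,\mathbb E_\alpha\|1_{B_l}\xi_l\|_{p_l}^2\le16K_l^2\|1_{B_l}\sigma_l\|_{p_l}^2\le64\sum_i\mu_i\|(z_i)_l\|^2.$$
The sum of these terms over $l$ is at most $64$. By (6), it now suffices to show that $R_l=\max_{\beta\notin B_l}|\xi_{l\beta}|$ satisfies $\mathbb E_\alpha R_l^2\le Ck_l^{-2}$.

We always have $R_l^2\le4m\delta_l$, which settles the case $l>j$ because then $m\le k_l$. If $A$ is a set of at most $2^q$ indices, with $q$ as in (9), then
$$\mathbb E_\alpha\max_{\beta\in A\setminus B_l}\xi_{l\beta}^2\le64q\delta_l.\tag{10}$$
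For $l<j$ take $q=20k_l$, which allows $A$ to contain all the indices. This settles that case.

For $l=j$ we use the trace. Define $G$ on $H_j$ by $Gx=(\Gamma x)_j'$. Then $\operatorname{tr}G=m\operatorname{tr}s=0$, and $\|G\|_{HS}^2\le m\sum_\nu\sigma(e_\nu^*)^2\le m$. Let $P$ be the orthogonal projection onto the left singular vectors of $G$ with singular value greater than $\delta^{-1/2}$. Then
$$\operatorname{rank}P\le\delta m,\qquad\|(I-P)G\|\le\delta^{-1/2},\qquad|\operatorname{tr}(I-P)G|=|\operatorname{tr}PG|\le\sqrt\delta\,m.$$
Let $A$ be the union of $A(P)$, $A(\sqrt\delta(I-P)G)$, and the set of $\beta$ for which $f_\beta$ has norm greater than $\sqrt\delta$ on $(\Gamma H_j,|\cdot|)$. The last set has at most $m/\delta$ elements, so $|A|\le m^4$.

For $\alpha,\beta\notin A$, Lemma 2(b) gives $|\langle(I-P)Gx_\alpha,x_\beta\rangle|\le2\sqrt\delta$ and $|Px_\beta|^2\le2\delta$. Therefore
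$$|\xi_{j\beta}|\le C\sqrt\delta\,(1+|\Gamma x_\alpha|).$$
The indices $\beta\in A$ are covered by (10) with $q=80k_{j-1}$. The indices $\alpha\in A$ contribute at most $4m\delta\cdot m^4/L\le\delta$ to the average. Altogether $\mathbb E_\alpha R_j^2\le C\sqrt k\,\delta\le Ck^{-2}$. ♠

The next lemma uses an average of projections, a device which goes back to Johnson [J].

**Lemma 5.** *For each null tensor $u\in Z^*\hat\otimes Z$ there are positive numbers $\varepsilon_j\to0$ and tensors $s_j\in\mathcal S_j$ such that $\|u-2\varepsilon_jK_js_j\|\to0$.*

**Proof.** Write $u=\sum\phi_i\otimes z_i$ with $\|z_i\|=1$, $\phi_i\in W^*$ and $\sum\|\phi_i\|<\infty$. Let $\phi_i^{j}$ be the restriction of $\phi_i$ to $\bigoplus_{l\ge j}V_l$, and put $\varepsilon_j=1/j+\sum_i\|\phi_i^j\|$. Then $\varepsilon_j\to0$.

Fix $j$ and put $\mu_i=\|\phi_i^j\|/\varepsilon$. By the Hahn–Banach theorem, on $V_j$ we may write
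$$\phi_i(v)=\langle h_i,v\rangle+\varepsilon K\mu_i\langle a_i,\psi(v)\rangle,\qquad|h_i|\le\varepsilon\mu_i,\quad\rho^*(a_i)\le1/K,$$
where $\rho^*$ is the dual norm of $\rho$. By (6), $|a_i|\le1$ and $\|a_i\|_1\le\sqrt k$. The set $A_0=\{\alpha:\sum_i\mu_ia_i(\alpha)^2>m^{-4}\}$ has at most $m^4$ elements.

Define the equivalent norm $\|w\|_0^2=\sum_{l\le j}|w_l|^2+\sum_{l>j}\|w_l\|^2$. We claim that for each $F\subseteq Z^*$ of dimension $n\le2^{\sqrt k}$ there is an operator $\Pi$ of rank $n$ on $Z$ with
$$\phi\Pi=\phi\ \ (\phi\in F),\qquad\|\Pi z\|_0\le C\|z\|_0.\tag{11}$$
An $n$-dimensional subspace of any Banach space is the range of a projection whose norm is at most an absolute constant times the product of the type 2 and cotype 2 constants of the space computed with $n$ vectors ([K, R & T]; [T, §25]). For $(Z,\|\cdot\|_0)^*$, duality bounds each of these constants by $d_n(Z,\|\cdot\|_0)$ times the $K$-convexity constant of $(Z,\|\cdot\|_0)$. The first factor is at most $C$ by Lemma 3. The second is at most the $K$-convexity constant of $W$. This is finite by Pisier's theorem [P], because Lemma 3 shows that $W$ does not contain $\ell^1_n$ uniformly. As $Z$ is reflexive, the claim follows by taking adjoints.

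Let $N=\lceil K^2\rceil$, and define $\Pi_n$ and $A_n$ for $n=1,\dots,N$ as follows. Obtain $\Pi_n$ from (11), with $F$ spanned by the $f_\alpha$, $\alpha\in A_{n-1}$, and by the coordinate functionals of $w_1,\dots,w_{j-1},w_j'$, of which there are at most $3m$. Obtain $A_n$ by adding to $A_{n-1}$ every $\alpha$ for which $f_\alpha$ has norm greater than $k^{-1/2}$ on $(\Pi_nZ,|\cdot|)$. Then
$$|A_n|+3m\le(k+1)(|A_{n-1}|+3m),$$
so all the dimensions stay below $2^{\sqrt k}$.

Put $Q=N^{-1}\sum\Pi_n$ and $D=N^{-1}\sum1_{A_{n-1}}$. Write $f(z)=(f_\alpha(z))_\alpha$. For $z\in Z$ of norm one,
$$f(Qz)-Df(z)=\frac1N\sum_n1_{A_n\setminus A_{n-1}}f(\Pi_nz)+\frac1N\sum_n1_{A_n^c}f(\Pi_nz).$$
The first sum has disjointly supported terms, so its contribution has Euclidean norm at most $C/\sqrt N$. The second contribution has supremum norm at most $C/\sqrt k$. By (6), $\rho(f(Qz)-Df(z))\le C$.

The vector $w=z-Qz$ has $w_l=0$ for $l<j$, $w_j'=0$ and $\|w\|_0\le C$. Hence $\psi(w)=f(w)$. This vector is within $\rho$-distance $C$ of
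$$(1-D)f(z)=(1-D)\psi(z)-(1-D)(x_\alpha^*(z))_\alpha,$$
and $\rho((1-D)\psi(z))\le1$. Put $b_i=(1-D)a_i$ and $y_i=\sum_\alpha b_i(\alpha)x_\alpha$. We have shown that
$$|\phi_i(z-Qz)+\varepsilon K\mu_i\,y_i^*(z)|\le C\varepsilon\mu_i.$$
By (1), $u=\sum(I-Q)^*\phi_i\otimes z_i$, and therefore
$$\Big\|u+\varepsilon K\sum\mu_iy_i^*\otimes z_i\Big\|\le C\varepsilon.\tag{12}$$

Let $P$ be the spectral projection of $\sum\mu_i\,y_i\otimes y_i$ for the eigenvalues greater than $4/m$. Since each $b_i$ vanishes on $A_0$, we have $\sum_i\mu_i|1_{A(P)}b_i|^2\le1/m$. Split $b_i$ along $A(P)$. Applying Lemma 2(a) on $A(P)$ and Lemma 2(b) off it gives
$$\sum\mu_i|Py_i|^2\le2\Big(\frac1m+\delta k\Big)+2\Big(\frac{\operatorname{tr}P}m+\delta k\Big)\le\frac{2\operatorname{tr}P}m+6k^{-4}.$$
The left side is at least $4\operatorname{tr}P/m$, so it is at most $12k^{-4}$. Replacing $y_i$ by $(I-P)y_i$ in (12) thus costs at most $4\varepsilon Kk^{-2}\le\varepsilon$. The tensor $s_j=-\frac12\sum\mu_i((I-P)y_i)^*\otimes z_i$ lies in $\mathcal S_j$, and $\|u-2\varepsilon Ks_j\|\le C\varepsilon$. ♠

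**Proposition 5.** *On every subspace $Z$ of $W$, the null tensors form a space of dimension at most one, and every compact operator is a norm limit of finite rank operators. In particular, each subspace of $W$ with the CAP has the AP.*

**Proof.** Apply Lemma 5 to two null tensors $u$ and $u'$, obtaining $s_j$ and $s_j'$. Since $\mathcal S_j$ is convex and symmetric, the same $\varepsilon_j$ may be used for both. Choose $\lambda_j,\lambda_j'$ with $|\lambda_j|+|\lambda_j'|=1$ and $\operatorname{tr}(\lambda_js_j+\lambda_j's_j')=0$. Lemma 4 gives $\|\lambda_ju+\lambda_j'u'\|\to0$. Passing to a convergent subsequence of the coefficients shows that $u$ and $u'$ are linearly dependent.

Let $u=\sum\phi_i\otimes z_i\ne0$ be null and let $T$ be a compact operator on $Z$. The tensor $Tu=\sum\phi_i\otimes Tz_i$ is null, so $Tu=\lambda u$ for some $\lambda$. If $\lambda\ne0$, then $S(T-\lambda)=I-Q$ for some operator $S$ and some finite rank $Q$. This gives $u=Qu$, which is zero by (1). Hence $Tu=0$.

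As $Z$ is reflexive, every functional on its space of compact operators has the form $T\mapsto\operatorname{tr}Tu$ for some $u\in Z^*\hat\otimes Z$, see [F & S]. If the functional vanishes on the finite rank operators, then $u$ is null, and so the functional is zero. The finite rank operators are therefore dense. ♠

&nbsp;

It remains to show that the growth rate in Proposition 4 is the right one. For this we prove a quantitative form of the theorem of [J & S], starting with an estimate for martingales. Put $n(k)=(k+1)(4k^3)^k$.

**Lemma 6.** *Let $f_0,\dots,f_k$ be a martingale with respect to finite partitions, with values in the unit ball of a Banach space $V$. Then*
$$\sum_{j=1}^k\mathbb E\|f_j-f_{j-1}\|^2\le4\,d_{n(k)}(V)^2.$$

**Proof.** Put $N=4k^3$ and $d=d_{n(k)}(V)$. The sum is at most $4k$, so we may assume that $d^2\le k$.

Build a random tree of depth $k$. Its root is a random atom of the first partition. Each node receives $N$ children, drawn independently from the atoms of the next partition inside it, with their conditional probabilities. Label each node with the value of the martingale on it. The labels span a space of dimension at most $n(k)$, which has a Euclidean norm with $|y|\le\|y\|\le d|y|$.

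Let $g_0,\dots,g_k$ be the labels along a branch. Let $e_j$ be the mean of the labels of the children of its $j$th node, minus $g_j$. Averaging over branches and expanding the Euclidean squares gives
$$\operatorname{Av}\sum_{j=1}^k\|g_j-g_{j-1}\|^2\le d^2\Big(1+2\sum_{j<k}\operatorname{Av}\|e_j\|\Big).$$
By symmetrisation, $\|e_j\|$ has expectation at most $2d/\sqrt N\le1/k$. A random branch of the random tree has the distribution of the original martingale. Taking expectations therefore gives the bound $3d^2$. ♠

**Proposition 6.** *If $X$ fails the AP and $\omega_j=d_{t_j}(X)$, then*
$$\sum_{j\le k}\frac1{\omega_j}=O\big(\omega_{3+\log^*k}^{\,2}\big).$$

**Proof.** Normalising a null tensor gives a countable probability space, with atoms of positive mass, and functions $x$ and $\phi$ on it with values in the unit balls of $X$ and $X^*$, such that
$$\int\phi(y)\,x=0\ \ (y\in X),\qquad\tau=\int\phi(x)>0.$$
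Define $M$ on $L^2$ by $Mh=\phi(\int hx)$. Its kernel is bounded by one, so $\|M\|_{HS}\le1$, and $M^2=0$.

Write $M=\sum s_i\langle\cdot,v_i\rangle u_i$ in singular value form. Since $M^2=0$, every $u_i$ is orthogonal to every $v_l$. Since the kernel is bounded by one, $|u_i|$ and $|v_i|$ are at most $1/s_i$ pointwise. In this proof $\|\cdot\|_1$ is the trace norm, and $\varepsilon=\tau/16$.

We construct increasingly fine finite partitions, with $N_j$ atoms and conditional expectations $E_j$. The singletons of the first partition are to carry all but $\varepsilon$ of the mass. Then for every $j$,
$$\operatorname{tr}E_jM=\int(E_j\phi)(E_jx)\ge\tau-2\varepsilon.$$
Given $E_{j-1}$, put $\eta_j=\varepsilon/N_{j-1}$. Let $P_j$ and $Q_j$ be the projections onto the spans of the $u_i$, respectively the $v_i$, with $s_i>\eta_j$. There are at most $\eta_j^{-2}$ such $i$. Refine the partition so that each of these functions varies by at most $\varepsilon\eta_j$ on every atom. This gives
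$$\|(I-E_j)P_j\|_{HS}\le\varepsilon,\qquad\|(I-E_j)Q_j\|_{HS}\le\varepsilon,\tag{13}$$
and it can be done with $N_j\le2^{CN_{j-1}^3}$. Iterating, $N_j\le t_{j+c'}$ for some constant $c'$.

Put $M_j=P_jM$. As $\operatorname{tr}M_j=0$, (13) gives $|\operatorname{tr}E_jM_j|\le\varepsilon$. Also $|\operatorname{tr}E_j(M-M_{j+1})|\le N_j\eta_{j+1}=\varepsilon$. Hence
$$\|M_{j+1}-M_j\|_1\ge\tau-4\varepsilon.$$
Let $P$ and $Q$ be the projections onto the intersections of $\ker E_{j-1}$ with the ranges of $P_{j+1}-P_j$ and $Q_{j+1}-Q_j$. Each intersection loses at most $N_{j-1}$ dimensions, and $\|M_{j+1}-M_j\|\le\eta_j$. So $\|PMQ\|_1\ge\tau-6\varepsilon$.

Put $D_j=E_{j+1}-E_{j-1}$. Then $PD_j=PE_{j+1}$ and $D_jQ=E_{j+1}Q$, and (13) yields
$$\|D_jMD_j\|_1\ge\tau-8\varepsilon=\tau/2.$$
The operator $D_jMD_j$ is $h\mapsto(D_j\phi)(\int h\,D_jx)$. It factors through the span of the values of $D_jx$, which has dimension at most $N_{j+1}$. Give that span an optimal Euclidean norm and take the Hilbert–Schmidt norms of the two factors. We obtain
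$$\tau/2\le d_{N_{j+1}}(X)\,\|D_jx\|_{L^2(X)}\,\|D_j\phi\|_{L^2(X^*)}.$$
Divide by $d_{N_{j+1}}(X)$ and sum over $j\le k$. The Cauchy–Schwarz inequality and Lemma 6 give
$$\sum_{j\le k}\frac1{\omega_j}\le C\,d_{n(k+1)}(X)\,d_{n(k+1)}(X^*).$$
By a $\frac14$-net argument, an $n$-dimensional subspace of $X^*$ is $2$-normed by a subspace of $X$ of dimension at most $9^n$. So $d_n(X^*)\le2d_{9^n}(X)$. Finally, $9^{n(k+1)}\le2^{2^{2^k}}\le t_{3+\log^*k}$ for large $k$. ♠

**Proposition 7.** *Let $(K_j)$ be positive and non-decreasing. If $\sum1/K_j<\infty$, there is a reflexive space $Z$ with the metric CAP, without the AP, and with $d_n(Z)=O(K_{\log^*n})$. Suppose that, for large $j$,*
$$K_j=j^{a_0}(\log j)^{a_1}(\log\log j)^{a_2}\cdots$$
*with finitely many factors. Then convergence of the series is also necessary, even for the existence of a space without the AP having this growth.*

**Proof.** Sufficiency is Proposition 4. Suppose that $K_j$ has the stated form and the series diverges. Then $K_j=O(j^2)$, and the partial sums up to $k$ grow at least as fast as some fixed iterate of $\log k$. If a space without the AP had $d_n=O(K_{\log^*n})$, Proposition 6 would make these sums $O((\log^*k)^4)$, which is impossible. ♠

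For instance, the growth $\log^*n\,(\log\log^*n)^{b}$ is possible when $b>1$ and impossible when $b\le1$. For arbitrary sequences $(K_j)$, a gap remains between Propositions 4 and 6, and we have not closed it.

We also leave open whether the AP of $W$ can be dropped from the first construction, that is, whether $\ell^2(Y)$ has a subspace with the CAP and without the AP for every $Y$ which fails the AP. Proposition 5 shows that $Y$ itself need not have one.

&nbsp;
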